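\documentclass[11pt]{scrartcl}
\usepackage[a4paper, total={16cm, 24cm}]{geometry}
\usepackage{natbib,amsmath,amssymb,amsthm,booktabs,tabularx}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Winner}{\textsc{Winner Determination}}
\newcommand{\MIS}{\textsc{Multicolored Independent Set}}
\newcommand{\rev}{\mathrm{rev}}

\title{Sequential Elimination with Few Voters: Short Hardness Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\footnotesize\tableofcontents}

\begin{abstract}
The voting rules of Coombs and Baldwin delete one candidate per round, and their winner can depend on how ties are broken. Boehmer, Bredereck, and Peters proved that deciding whether a given candidate can win under Coombs is W[1]-hard with respect to the number of voters. We give a short proof of this theorem, in which each direction is checked by comparing veto counts with the number two. The same reduction yields three further hardness results of theirs. We also give a short proof of their theorem that the problem for Baldwin is NP-complete with eight voters, and lower that number to six.
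\end{abstract}

\section{Introduction}

\emph{Sequential elimination} turns a scoring system into a method for aggregating rankings: delete a candidate of lowest score, recompute the scores, and continue. With Plurality, Veto, and Borda scores, this gives the rules STV, Coombs, and Baldwin. One execution is easy to carry out. It is harder to tell whether \emph{some} way of breaking ties elects a given candidate. This problem is NP-complete for STV \citep{CRX09} and for Coombs and Baldwin \citep{MNW14}.

\citet{BBP} showed that the three rules behave differently when the number $n$ of voters is small. The problem is fixed-parameter tractable for STV, W[1]-hard but in XP for Coombs, and NP-complete for Baldwin already at $n=8$.\footnote{Theorem numbers and comparisons refer to the arXiv version of September 2022. We have not seen the text of the 2026 journal version.}

The central and most demanding part of this classification is the W[1]-hardness for Coombs (their Theorem~6.6). Its proof uses two candidates per vertex, a candidate per edge, a family of blockers, two chains of dummies, and nine auxiliary rankings. One direction follows an execution through four phases, and the other rests on a five-part claim with nested case distinctions. We know of no other proof.

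\subsection{Our Contributions}

\paragraph{Coombs (Section~\ref{sec:veto})}
We prove the theorem in full with a much smaller construction. Two ideas are taken from \citet{BBP}. The first is to select a vertex by letting voters consume a list of edges from both ends. The second is to duplicate these voters, so that a lone voter can check that the edges are gone without being able to delete them. Both appear in their separate reduction for Sequential-Plurality-Winner (their Appendix~D.1), which is the closest relative of ours.

That reduction only has to follow an execution until one particular candidate is deleted. To make a candidate \emph{win}, one must also control all later rounds, and this accounts for much of the length of the original proof for Coombs. Our new step removes this task. The designated candidate $d$ gets a single rival $w$, and no other candidate is ever ranked above $d$. Once $w$ is deleted, $d$ wins automatically. We also let the voters that read a list agree on everything outside it. Using up the list then puts four vetoes on one candidate, which makes blockers unnecessary.

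\paragraph{Baldwin (Section~\ref{sec:borda})}
We prove NP-completeness for every even $n\ge 6$, where $n\ge 8$ was known. The general layout follows the vertex cover reduction of \citet{BBP}. Encoding independent sets instead lets one counter do the work of two, and removes the case distinction.

\paragraph{Further Consequences (Sections~\ref{sec:veto} and~\ref{sec:winner})}
Our reduction for Coombs also gives NP-hardness, an exponential lower bound in the number of candidates, and W[1]-hardness for Sequential-Plurality-Winner. \citet{BBP} use two additional reductions for these results.

\section{Preliminaries}

A \emph{profile} consists of $n$ rankings, called \emph{voters}, of a set of $m$ candidates. We write $a\succ b$ if $a$ is ranked above $b$, and $\rev(L)$ for the reverse of an ordered list $L$. A set that appears inside a ranking is listed in some fixed order.

In each \emph{round}, the rankings are restricted to the remaining candidates, and one candidate is eliminated.
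\begin{itemize}
\item Under \emph{Coombs} (Sequential-Veto-Loser), each voter \emph{vetoes} its lowest remaining candidate. A candidate with the most vetoes is eliminated.
\item Under \emph{Baldwin} (Sequential-Borda-Loser), each voter gives a candidate one point, plus one for every remaining candidate ranked below it. A candidate with the fewest points is eliminated.
\item Under \emph{STV} (Sequential-Plurality-Loser), a candidate with the fewest first places is eliminated.
\end{itemize}
An \emph{execution} breaks each tie in an arbitrary way. As in \citet{BBP}, it runs until one candidate is left, with no early stop at a majority. A candidate is a \emph{winner} if it is the last one left in some execution.

In \MIS, we are given a graph whose vertices are partitioned into non-empty independent sets $V^1,\dots,V^\ell$, the \emph{colors}. The question is whether some independent set contains one vertex of each color. This problem is W[1]-hard with respect to $\ell$ \citep[Chapter~13]{Cygan}. Our main theorem uses no other outside result.

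For the remaining results, we use the following standard facts, where ETH is the Exponential Time Hypothesis.
\begin{itemize}
\item Under ETH, \MIS{} on $q$ vertices has no $f(\ell)\cdot q^{o(\ell)}$-time algorithm for any computable $f$ \citep[Chapter~14]{Cygan}.
\item \textsc{3-Coloring} is NP-hard \citep{GJ79}. Under ETH, it has no $2^{o(q+r)}$-time algorithm on graphs with $q$ vertices and $r$ edges \citep[Chapter~14]{Cygan}.
\item \textsc{Independent Set} is NP-hard on cubic graphs \citep{GJ79}. Under ETH, it has no $2^{o(q)}$-time algorithm on cubic graphs with $q$ vertices \citep{Amiri}.
\end{itemize}

\section{Complexity}\label{sec:complexity}

We consider the following problem. It lies in NP, since an elimination order serves as a certificate.

\begin{center}
\begin{tabularx}{\textwidth}{lX}
\toprule
\multicolumn{2}{c}{\Winner}\\
\midrule
\textbf{Given:} & A profile and a candidate $d$.\\
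\textbf{Question:} & Does some execution of the rule end with $d$ as the last candidate?\\
\bottomrule
\end{tabularx}
\end{center}

The algorithms that complete the classification are recalled in Appendix~\ref{app:algorithms}.

\subsection{Sequential Loser}

\subsubsection{Veto}\label{sec:veto}

We begin with the main theorem. Informally, the rival $w$ can collect only two vetoes, and it collects them only after all edges are gone. So $w$ loses only if all edges can be deleted without using up any of the lists. The parts of the lists that are left over form an independent set.

\begin{theorem}[\citealp{BBP}, Theorem~6.6]\label{th:coombs}
\Winner{} for Coombs is W[1]-hard when parameterized by the number $n$ of voters.
\end{theorem}

\begin{proof}
Let $G=(V,E)$ with colors $V^1,\dots,V^\ell$ be an instance of \MIS.

\paragraph{Construction}
The \emph{block} $E(v)$ of a vertex $v$ is the set of edges incident to it. For each color $V^j=\{v_1,\dots,v_r\}$, take new \emph{separators} $s^j_0,\dots,s^j_r$ and form the list
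\[
L^j:\qquad s^j_0\succ E(v_1)\succ s^j_1\succ E(v_2)\succ\dots\succ E(v_r)\succ s^j_r .
\]
No edge occurs twice in $L^j$, because $V^j$ is independent. The candidates are the edges, the separators, $w$, and the designated candidate $d$. There are $n=4\ell+2$ voters:
\begin{alignat*}{2}
\text{2 voters}\quad & w\succ d\succ\cdots\succ L^j &\qquad&\text{for each color $j$,}\\
\text{2 voters}\quad & w\succ d\succ\cdots\succ \rev(L^j) &&\text{for each color $j$,}\\
\text{1 voter}\quad & d\succ\cdots\succ w\succ E &&\text{(the \emph{checker}),}\\
\text{1 voter}\quad & d\succ\cdots\succ w .
\end{alignat*}
In these votes, the dots stand for the unmentioned candidates, listed in one order common to all voters. We call the voters in the first two lines \emph{color voters}. They come in identical pairs, so
\begin{equation}\label{eq:two}
\text{a candidate needs at least two vetoes to be eliminated.}
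\end{equation}

The profile can be built in polynomial time. We show that the following are equivalent:
\begin{enumerate}
\item[(a)] $G$ has an independent set with one vertex of each color;
\item[(b)] $d$ is a winner;
\item[(c)] some candidate other than $w$ is a winner.
\end{enumerate}
Clearly (b) implies (c).

\paragraph{Forward Direction, (a)$\Rightarrow$(b)}
Let $X$ be such an independent set. For each $x\in X$, \emph{protect} the two separators on either side of the block $E(x)$. Protect $w$ and $d$ as well. As long as all protected candidates remain, the two pairs of voters of color $j$ veto the two ends of what is left of $L^j$, and these ends are distinct. The last two voters veto edges or $w$. Hence only edges can have more than two vetoes.

While some edge $e$ remains, we can eliminate an unprotected candidate. If the highest veto count exceeds two, it belongs to an edge, which we eliminate. Otherwise, note that $e$ has an endpoint outside $X$, say of color $j$. So $e$ occurs in $L^j$, but not between its protected separators. Thus one end of what is left of $L^j$ is unprotected. It has two vetoes, and we eliminate it.

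Eventually no edge remains. Then $w$ has two vetoes and no candidate has more, so we eliminate $w$. Now every voter ranks $d$ first, and $d$ wins.

\paragraph{Backward Direction, (c)$\Rightarrow$(a)}
Consider a round in which $w$ is eliminated while another candidate remains. No color voter vetoes $w$ in this round. By~\eqref{eq:two}, $w$ has exactly two vetoes, one of them from the checker. Hence no edge remains, and no candidate has more than two vetoes.

At least two members of each $L^j$ remain. Otherwise, the four voters of color $j$ would rank the remaining candidates identically and veto the same one. So we can pick two remaining separators in $L^j$, and a vertex $x_j\in V^j$ whose block lies between them.

Suppose that $e=\{x_i,x_j\}$ is an edge. Every color voter ranks one of the picked separators below $e$. For colors $i$ and $j$, this is because $e$ lies between the two picked separators. For any other color, it is because $e$ does not occur in that color's list. The last voter ranks $w$ below $e$. Since the picked separators and $w$ all outlast $e$, only the checker ever vetoed $e$. But $e$ was eliminated, contradicting~\eqref{eq:two}. So $\{x_1,\dots,x_\ell\}$ is independent.
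\end{proof}

The profile has only $m=|V|+|E|+\ell+2$ candidates, so it also gives Theorem~6.5 of \citet{BBP}. The last bound below matches their XP algorithm. It can be derived from their reduction too.

\begin{corollary}
\Winner{} for Coombs is NP-complete. Under ETH, it has no algorithm running in time $2^{o(m)}\cdot\mathrm{poly}(n,m)$, and none running in time $f(n)\cdot m^{o(n)}$ for a computable $f$.
\end{corollary}

\begin{proof}
Take a \textsc{3-Coloring} instance with $q$ vertices and $r$ edges. For each vertex $u$, create a class $\{(u,1),(u,2),(u,3)\}$, and join $(u,c)$ to $(u',c)$ whenever $u$ and $u'$ are adjacent. Independent sets with one vertex from each class correspond to proper colorings. The reduction above turns this graph into a profile with $m=4q+3r+2$, which gives the first two claims. The third follows from the ETH bound for \MIS, since $n=4\ell+2$ and $m=\mathcal O(|V|^2)$.
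\end{proof}

\subsubsection{Borda}\label{sec:borda}

For Baldwin, we build the profile from pairs of voters, using a device of \citet{EM64} in the form given by \citet{Bachmeier}. Let $X_1,Y_1,\dots,X_r,Y_r$ be disjoint sets of candidates, and let $Z$ contain the rest. The two rankings
\begin{align*}
&X_1\succ Y_1\succ\dots\succ X_r\succ Y_r\succ Z,\\
&\rev(Z)\succ\rev(X_r)\succ\rev(Y_r)\succ\dots\succ\rev(X_1)\succ\rev(Y_1)
\end{align*}
both put $x$ above $y$ exactly when $x\in X_i$ and $y\in Y_i$ for some $i$. We say that this pair of voters \emph{creates the arcs} $X_i\to Y_i$. Arcs created by different pairs are counted separately.

The \emph{net score} of a candidate is its out-degree minus its in-degree among the remaining candidates. A pair of voters gives $x$ one Borda point for each other remaining candidate $y$, with one more if it creates $x\to y$ and one fewer if it creates $y\to x$. So in each round, Borda scores and net scores differ by a common constant. Baldwin therefore eliminates a candidate of lowest net score.

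The next theorem contains Theorem~6.8 of \citet{BBP}, which covers even $n\ge 8$. We split the vertex--edge incidences into two families of stars, an idea known from the hardness of Kemeny's rule for four voters \citep[see][]{Bachmeier}.

\begin{theorem}\label{th:baldwin}
For every fixed even $n\ge 6$, \Winner{} for Baldwin with $n$ voters is NP-complete. Under ETH, it has no $2^{o(m)}\cdot\mathrm{poly}(m)$-time algorithm.
\end{theorem}

\begin{proof}
Two opposite rankings create no arcs, so it suffices to treat $n=6$. Let $G=(V,E)$ be a cubic graph with $q$ vertices, and let $1\le t\le q$. We ask whether $G$ has an independent set of size $t$.

\paragraph{Construction}
The candidates are the vertices, the edges, $d$, and three sets $H$, $A$, $B$ of sizes $3$, $8$, and $q-t+8$. Thus $m=\mathcal O(q)$. Order the two endpoints of each edge, and let $E_i(v)$ be the set of edges whose $i$th endpoint is $v$. Three pairs of voters create the following arcs:
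\begin{alignat*}{2}
\text{pair 1:}\quad & E_1(v)\to\{v\}\ \text{ for all } v\in V, &\qquad& B\to H,\\
\text{pair 2:}\quad & E_2(v)\to\{v\}\ \text{ for all } v\in V, && H\to\{d\},\\
\text{pair 3:}\quad & H\to V\cup\{d\}, && A\to E.
\end{alignat*}
The sets in each line are disjoint, as required. Members of $A\cup B$ have no incoming arcs, so their net scores are never negative. As long as only vertices and edges have been eliminated, the other net scores are:
\begin{center}
\begin{tabular}{ll}
\toprule
$d$ & $-6$\\
$v\in V$ & $-6+(\text{number of eliminated edges incident to } v)$\\
$e\in E$ & $-6-(\text{number of eliminated endpoints of } e)$\\
$h\in H$ & $-6+t-(\text{number of eliminated vertices})$\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{Forward Direction}
Take the vertices of an independent set of size $t$ one at a time. Eliminate the current vertex, which has the lowest net score $-6$. Then eliminate its three edges, which have the lowest net score $-7$.

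After this, the members of $H$ have the lowest net score $-6$. Eliminating one of them does not affect the other two, and lowers net scores only in $B$. So we can eliminate all three. Now $d$ has no arcs and net score $0$. Net scores sum to $0$, so until $d$ is alone, some other candidate has a lowest net score. Hence $d$ is a winner.

\paragraph{Backward Direction}
Suppose that $d$ wins, and consider the first round in which a member of $H$ is eliminated. Up to and including this round, $d$ has net score $-6$, so every eliminated candidate has net score at most $-6$. In particular, $A\cup B$ is intact and the table applies. By its last line, at least $t$ vertices have been eliminated.

Suppose that two of them, $u$ and $v$, are adjacent, and that $u$ went first. When $v$ was eliminated, it had net score $-6$, so the edge $\{u,v\}$ was still present. But that edge had net score $-7$, a contradiction. So these vertices are independent.
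\end{proof}

\subsection{Sequential Winner}\label{sec:winner}

The rule \emph{Sequential-Plurality-Winner} repeatedly deletes a candidate with the most first places, and ranks the candidates in order of deletion. \textsc{Top-$k$ Determination} asks whether some execution puts a given candidate among the first $k$. Condition~(c) in the proof of Theorem~\ref{th:coombs} gives the following result of \citet[Appendix~D.1]{BBP}, with $4\ell+2$ voters in place of their $\Theta(\ell^3)$.

\begin{corollary}
\textsc{Top-$k$ Determination} for Sequential-Plurality-Winner is W[1]-hard when parameterized by the number $n$ of voters.
\end{corollary}

\begin{proof}
Reverse all votes in the profile of Theorem~\ref{th:coombs}. Vetoes become first places, so the possible deletion orders are those of Coombs on the original profile. Hence $w$ can be among the first $m-1$ candidates if and only if (c) holds.
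\end{proof}

\section{Future Directions}

For Baldwin, Theorem~\ref{th:baldwin} leaves open the case of four voters, as well as fixed odd $n\ge 3$. An odd number of voters cannot tie two candidates, so our pairs of voters do not suffice there. The recent proof that Kemeny's rule is NP-hard for three voters \citep{Peters26} may suggest a way forward. For Coombs, we do not know whether the problem lies in W[1] or is hard for higher levels of the W-hierarchy.

\appendix

\section{Additional Material for Section~\ref{sec:complexity}}\label{app:algorithms}

For completeness, we prove the algorithmic half of the classification. Both the statements and the arguments are due to \citet{BBP}.

\begin{proposition}
Up to polynomial factors, \Winner{} can be solved in time $2^m$ for all three rules, in time $2^n$ for STV, and in time $m^n$ for Coombs.
\end{proposition}

\begin{proof}
The eliminations allowed in a round depend only on the set of remaining candidates. So we can explore all sets reachable from the full candidate set, in polynomial time per set, and check whether $\{d\}$ is among them. There are at most $2^m$ such sets.

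Under STV, the candidates without first places are eliminated before all others, and this changes no score. At most $n$ candidates then remain, and we start the exploration there.

Under Coombs, every eliminated candidate was once vetoed. Hence a candidate has been eliminated exactly if some voter ranks it below the candidate that this voter currently vetoes. The $n$ current vetoes thus determine the remaining set, so at most $m^n$ sets are reachable.
\end{proof}

\end{document}
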